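\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\HH}{\mathscr{H}}

\title{Specht modules labelled by hook bipartitions\\ as exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sutton determined composition series for the Specht modules $S_{((n-m),(1^m))}$ of the level two cyclotomic Khovanov--Lauda--Rouquier algebra, over any field and in quantum characteristic at least three. We give a short proof of her theorem. Using a locality property of residue sequences, we identify the Specht module with $\bigwedge^m\mathbb{F}^n$ so that each generator $y_r$ or $\psi_r$ acts by at most two matrix units. The Specht module homomorphisms, the composition series and the whole submodule lattice are then read off from the exterior algebra.
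\end{abstract}

\section{Introduction}

Hooks form one of the few families of Specht modules for the symmetric group whose composition series are known. Peel \cite{P} proved that, in odd characteristic $p$, the module $S_{(n-m,1^m)}$ is irreducible if $p\nmid n$, and has two composition factors if $p\mid n$ and $0<m<n-1$. Chuang, Miyachi and Tan \cite{CMT} found a $v$-analogue of this result. Hook Specht modules are exterior powers of $S_{(n-1,1)}$. Exterior powers of reflection representations were studied by Steinberg, and for Hecke algebras by Curtis, Iwahori and Kilmoyer; see \cite[\S9]{CIK}.

The algebras of Khovanov and Lauda \cite{KL} and Rouquier \cite{R} provide a graded setting for such questions, by the isomorphism theorem of Brundan and Kleshchev \cite{BK}. Their Specht modules were graded by Brundan, Kleshchev and Wang \cite{BKW} and given homogeneous presentations by Kleshchev, Mathas and Ram \cite{KMR}. Using these presentations, Loubert \cite{L} computed the action of the generators on hook Specht modules in level one, for quantum characteristic $e\geqslant3$. Related calculations for $e=2$ are due to Speyer \cite{Sp} and Hudak \cite{H}, and in type $C$ to Forsberg Conde and Hudak \cite{FH}.

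In level two, with multicharge $(\kappa_1,\kappa_2)$ and $e\geqslant 3$, Sutton \cite{S1} found a composition series of every $S_{((n-m),(1^m))}$, and went on to compute the corresponding graded decomposition numbers \cite{S2}. The answer depends on which of the congruences
\[
\kappa_2\equiv\kappa_1-1,\qquad n\equiv\kappa_2-\kappa_1+1\pmod e
\]
hold. Her proof obtains the action of the generators by simultaneous inductions, with separate branches for $e=3$ and $e=4$. It then constructs, case by case, elements that separate two basis vectors and elements that carry one basis vector to another. One of the four cases also relies on \cite{CMT}.

We reprove Sutton's theorem in full (Theorems \ref{I}--\ref{IV}), assuming only the presentations and the standard basis theorem for Specht modules. The proof has two ideas. First, a residue sequence can be decoded from either end. This confines the effect of $\psi_r$ to at most three consecutive entries of a tableau, and no induction on tableaux is needed to compute it. Second, the resulting operators are derivations of an exterior algebra, built from matrix units. A submodule is stable under each of these matrix units separately, and two commutators then show that it is stable under all permutations of the entries, except that the first congruence pins the entry $1$ and the second pins the entry $n$. This treats all four cases at once.

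The closest earlier argument is Loubert's. Our description of weight spaces in Lemma \ref{walls}(2) is a form of the one in \cite[\S2.5]{L}. The computation of the $y_r$ and steps (a) and (b) in the proof of Theorem \ref{action} follow his proof of \cite[Theorem 4.3]{L}, while steps (c) and (d) replace its two inductions. The values of the generators on basis vectors, and the homomorphisms, are those found by Sutton. Viewing hook representations of the symmetric group as exterior powers for a Lie algebra is an idea that appears in work of Marin \cite{M}.

Section \ref{sec:hecke} recalls the algebras, Section \ref{sec:comb} proves the lemma on residue sequences, and Section \ref{sec:specht} states the facts about Specht modules that we assume. In Section \ref{sec:hook} we find the action and the homomorphisms. Section \ref{sec:series} deduces the composition series.

\section{Hecke algebras}\label{sec:hecke}

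Fix a field $\mathbb{F}$ and integers $n\geqslant1$ and $e\geqslant3$. Put $I=\mathbb{Z}/e\mathbb{Z}$, $[s]=\{1,\dots,s\}$ and $s_r=(r,r+1)$.

The \emph{Khovanov--Lauda--Rouquier algebra} $\HH_n$ is the $\mathbb{F}$-algebra with generators $e(\bi)$ for $\bi\in I^n$, $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$, and the following relations. The $e(\bi)$ are orthogonal idempotents with sum $1$. The $y_r$ commute with each other and with the $e(\bi)$. The element $\psi_r$ commutes with $y_s$ for $s\neq r,r+1$ and with $\psi_s$ for $|r-s|>1$, and $\psi_re(\bi)=e(s_r\bi)\psi_r$. Finally,
\begin{gather}
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\label{dot}\\
\psi_r^2e(\bi)=\begin{cases}
0&\text{if }i_{r+1}=i_r,\\
\pm(y_{r+1}-y_r)e(\bi)&\text{if }i_{r+1}=i_r\pm1,\\
e(\bi)&\text{otherwise,}\end{cases}\label{quad}\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)=\begin{cases}
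\pm e(\bi)&\text{if $i_{r+2}=i_r$ and $i_{r+1}=i_r\pm1$,}\\
0&\text{otherwise.}\end{cases}\label{braid}
\end{gather}
These are the signs of \cite{BK,S1}; negating all $y_r$ and $\psi_r$ gives those of \cite{KMR}. The algebra is graded with $\deg e(\bi)=0$ and $\deg y_r=2$, and with $\deg\psi_re(\bi)=-2,1,0$ in the three cases of \eqref{quad}. A vector fixed by $e(\bi)$ is said to have \emph{weight} $\bi$.

Fix $\kappa=(\kappa_1,\kappa_2)\in I^2$ and $\Lambda=\Lambda_{\kappa_1}+\Lambda_{\kappa_2}$. The Specht modules below factor through the cyclotomic quotient $\HH_n^\Lambda$ \cite[\S7]{KMR}, so we may work over $\HH_n$. We ignore grading shifts, and we do not require submodules to be graded.

\section{Combinatorics}\label{sec:comb}

\subsection{Tableaux and residues}

Let $0\leqslant m\leqslant n$. The nodes in the arm of $((n-m),(1^m))$ have residues $\kappa_1,\kappa_1+1,\dots$, and those in its leg have residues $\kappa_2,\kappa_2-1,\dots$. We identify a standard tableau of this shape with the $m$-subset $A\subseteq[n]$ of entries in its leg. Its residue sequence is $\bi_A=(i_1,\dots,i_n)$, where $i_r$ is the residue of the node containing $r$. For $r\in\mathbb{Z}$, put
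\[
c_r=r-1+\kappa_1-\kappa_2\in I.
\]
The two congruences in the introduction say that $c_0=0$ and $c_n=0$, respectively.

Write $h_s=h_s(A)=|A\cap[s]|$, and set $\epsilon_r=0$ if $r\in A$ and $\epsilon_r=1$ if $r\notin A$. Counting the entries before $r$ in the leg or the arm gives
\begin{equation}\label{res}
i_r=\kappa_2-h_{r-1}+\epsilon_rc_r=\kappa_2+1-h_r+\epsilon_rc_{r-1}.
\end{equation}
In particular,
\begin{equation}\label{diff}
i_{r+1}-i_r=\begin{cases}
-1&\text{if }r,r+1\in A,\\
1&\text{if }r,r+1\notin A,\\
c_r&\text{if $r\in A$ and $r+1\notin A$.}\end{cases}
\end{equation}

\subsection{Walls}

Call $t$ \emph{critical} if $0<t<n$ and $c_t=0$. The other elements of $\{0,\dots,n\}$ are \emph{walls}. Critical numbers differ by at least $3$, so consecutive walls differ by $1$ or $2$.

\begin{lem}\label{walls}
Let $A$ and $B$ be $m$-subsets of $[n]$.
\begin{enumerate}
\item Let $s$ be a wall. If $\bi_A$ and $\bi_B$ agree in all positions $\leqslant s$, or in all positions $>s$, then $h_s(A)=h_s(B)$.
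\item We have $\bi_A=\bi_B$ if and only if $h_s(A)=h_s(B)$ for every wall $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p<q$ be consecutive walls. If $q=p+2$, then $c_{p+1}=0$, and \eqref{res} gives $i_{p+1}=\kappa_2-h_p$ and $i_q=\kappa_2+1-h_q$. These residues determine $h_q-h_p\in\{0,1,2\}$, because $e\geqslant3$.

Now let $q=p+1$. If $q\neq n$, then $c_q\neq0$, so $i_q$ and $h_p$ determine $h_q$ by the first formula in \eqref{res}. If $p\neq0$, then $c_p\neq0$, so $i_q$ and $h_q$ determine $h_p$ by the second.

Part (1) follows by passing from wall to wall, starting at $h_0=0$ or at $h_n=m$. It implies one direction of (2). For the other, note that in both cases $h_p$ and $h_q$ determine $i_{p+1},\dots,i_q$.
\end{proof}

\section{Graded Specht modules}\label{sec:specht}

\subsection{Presentations}

We use the column Specht modules of \cite[Definition 7.11]{KMR}. For our shapes the definition reads as follows (compare \cite[Definition 5.1]{S1}). The module $S_m:=S_{((n-m),(1^m))}$ is generated by a vector $z_m$ of weight $\bi_{[m]}$, subject to
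\begin{equation}\label{pres}
y_rz_m=0\quad\text{for all }r,\qquad\psi_rz_m=0\quad\text{for }r\neq m.
\end{equation}
For $0\leqslant m\leqslant n-1$, the module $S_{((n-m,1^m),\varnothing)}$ is generated by a vector $z$ of weight $(\kappa_1,\kappa_1-1,\dots,\kappa_1-m,\kappa_1+1,\dots,\kappa_1+n-m-1)$, subject to
\begin{equation}\label{hookpres}
y_rz=0\quad\text{for all }r,\qquad\psi_rz=0\quad\text{for }r\neq m+1,\qquad\psi_1\psi_2\cdots\psi_{m+1}z=0.
\end{equation}
The last relation is omitted when $m=n-1$. Replacing $\kappa_1$ by $\kappa_2$ gives $S_{(\varnothing,(n-m,1^m))}$.

\subsection{The standard basis}

For $A=\{a_1<\dots<a_m\}\subseteq[n]$, define
\[
v_A=(\psi_{a_1-1}\cdots\psi_1)(\psi_{a_2-1}\cdots\psi_2)\cdots(\psi_{a_m-1}\cdots\psi_m)z_m,
\]
where the $k$th bracket is empty if $a_k=k$. This vector is homogeneous of weight $\bi_A$. We need two instances of the standard basis theorem.

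\begin{thm}[{\cite[Corollary 4.6]{BKW}, \cite[Corollary 7.20]{KMR}}]\label{basis}
The vectors $v_A$ form a basis of $S_m$, and $\dim S_{((n-m,1^m),\varnothing)}=\binom{n-1}{m}$.
\end{thm}

If $r=a_k$, then $\psi_r$ commutes with the first $k-1$ brackets in $v_A$. Hence
\begin{equation}\label{up}
\psi_rv_A=v_{s_rA}\qquad\text{if $r\in A$ and $r+1\notin A$.}
\end{equation}

\section{Specht modules labelled by hook bipartitions}\label{sec:hook}

\subsection{The action of the generators on $S_m$}

Let $V$ be a vector space with basis $x_1,\dots,x_n$. We identify the vector spaces $S_m$ and $\bigwedge^mV$ by setting $v_A=x_{a_1}\wedge\dots\wedge x_{a_m}$. Let $E_{a,b}$ be the derivation of $\bigwedge V$ that sends $x_b$ to $x_a$ and kills the other $x_j$. We put $E_{a,b}=0$ if $a$ or $b$ lies outside $[n]$. For distinct $a,b\in[n]$, the operator $E_{a,b}$ kills $v_A$ unless $b\in A$ and $a\notin A$. In that case it replaces $b$ by $a$, with one sign change for each element of $A$ between them. As usual,
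\begin{equation}\label{comm}
[E_{a,b},E_{b,d}]=E_{a,d}\qquad(b\in[n],\ a\neq d).
\end{equation}

\begin{thm}\label{action}
As operators on $S_m$,
\[
y_r=\begin{cases}
-E_{r,r+1}&\text{if }c_r=0,\\
E_{r-1,r}&\text{if }c_r=1,\\
0&\text{otherwise,}\end{cases}
\qquad\quad
\psi_r=E_{r+1,r}+\begin{cases}
0&\text{if }c_r=0,\\
-E_{r-1,r+1}&\text{if }c_r=1,\\
-E_{r,r+2}&\text{if }c_r=-1,\\
E_{r,r+1}&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
Fix a weight of $S_m$. By Lemma \ref{walls}(2), the sets with this residue sequence differ only by independent choices of one element from $\{t,t+1\}$, where $t$ runs over some set $J$ of critical numbers. Let $A$ be the one that contains $J$. By \eqref{up}, the weight space has basis $\psi_Kv_A$ for $K\subseteq J$, where $\psi_K=\prod_{t\in K}\psi_t$. Since $i_t=i_{t+1}$ for $t\in J$, we have $\deg\psi_Kv_A=\deg v_A-2|K|$. So $v_A$ has maximal degree in its weight space, and every $y_r$ kills it. Now \eqref{dot} gives
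\[
y_{t+1}\psi_Kv_A=-y_t\psi_Kv_A=\psi_{K\setminus\{t\}}v_A\qquad(t\in K),
\]
and all other $y_r$ commute with $\psi_K$ and so kill $\psi_Kv_A$. This is the formula for $y_r$.

We now compute $\psi_rv_A$ for an arbitrary $A$.

\smallskip
(a) Suppose that $r\in A$ and $r+1\notin A$. The second term of the formula kills $v_A$, and the claim is \eqref{up}.

\smallskip
(b) Suppose that $r\notin A$ and $r+1\in A$, so that $E_{r+1,r}v_A=0$. Put $B=s_rA$. Then $v_B=E_{r,r+1}v_A$ and $\psi_rv_A=\psi_r^2v_B$, and $i_{r+1}-i_r=c_r$ in $\bi_B$. Thus \eqref{quad} settles the cases $c_r\neq\pm1$. In the other two cases it gives
\begin{align*}
c_r=1:&\quad\psi_rv_A=(y_{r+1}-y_r)v_B=-E_{r-1,r}E_{r,r+1}v_A=-E_{r-1,r+1}v_A,\\
c_r=-1:&\quad\psi_rv_A=(y_r-y_{r+1})v_B=E_{r+1,r+2}E_{r,r+1}v_A=-E_{r,r+2}v_A,
\end{align*}
where we have used \eqref{comm} and $E_{r-1,r}v_A=E_{r+1,r+2}v_A=0$.

\smallskip
From now on, $A$ contains both or neither of $r$ and $r+1$. Let $p<r<q$ be the nearest walls on each side of $r$, and put
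\[
W=\{p+1,\dots,q\}=\begin{cases}
\{r-1,r,r+1\}&\text{if $c_r=1$ and $r>1$,}\\
\{r,r+1,r+2\}&\text{if $c_r=-1$ and $r<n-1$,}\\
\{r,r+1\}&\text{otherwise.}\end{cases}
\]

(c) Suppose that $A\cap W$ is $\varnothing$ or $W$. The non-zero matrix units in the formula have both indices in $W$, so we must show that $\psi_rv_A=0$. If $v_B$ occurs in $\psi_rv_A$, then $\bi_B=s_r\bi_A$. By Lemma \ref{walls}(1), $h_s(B)=h_s(A)$ for every wall $s\neq r$. Taking $s=p,q$ forces $B\cap W=A\cap W$, so $h_r(B)=h_r(A)$ as well. Lemma \ref{walls}(2) now gives $s_r\bi_A=\bi_A$, contrary to \eqref{diff}.

\smallskip
(d) Four configurations remain, all with $|W|=3$. We keep $A\setminus W$ fixed and label basis vectors by the indicator word of the set on $W$. If $c_r=1$, then $\psi_{r-1}v_{110}=0$ by (c), and $v_{110}$ has residues of the form $(j,j-1,j)$ on $W$ by \eqref{diff}. Using \eqref{up}, \eqref{braid} and the formula for $y_{r-1}$, we get
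\begin{align*}
\psi_rv_{011}&=\psi_r\psi_{r-1}\psi_rv_{110}=(\psi_{r-1}\psi_r\psi_{r-1}+1)v_{110}=v_{110},\\
\psi_rv_{100}&=-\psi_ry_{r-1}v_{010}=-y_{r-1}v_{001}=0.
\end{align*}
If $c_r=-1$, then likewise $\psi_{r+1}v_{100}=0$ and $v_{100}$ has residues $(j,j-1,j)$ on $W$, so
\begin{align*}
\psi_rv_{001}&=\psi_r\psi_{r+1}\psi_rv_{100}=(\psi_{r+1}\psi_r\psi_{r+1}-1)v_{100}=-v_{100},\\
\psi_rv_{110}&=\psi_ry_{r+2}v_{101}=y_{r+2}v_{011}=0.
\end{align*}
All four values agree with the formula.
\end{proof}

\subsection{Specht module homomorphisms}

Define the subspaces
\[
P_m=\spn\{v_A\mid1\notin A\},\qquad Q_m=\spn\{v_A\mid n\in A\}
\]
of $S_m$. The maps below are those of \cite[Proposition 5.6]{S1}, since they take the same values on the generators.

\begin{prop}\label{homs}
Let $0\leqslant m\leqslant n-1$.
\begin{enumerate}
\item If $c_n=0$, then $\gamma_m:S_m\to S_{m+1}$, $v\mapsto v\wedge x_n$, is a homomorphism. It has kernel $Q_m$ and image $Q_{m+1}$.
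\item If $c_0=0$, there is an injective homomorphism $\chi_m:S_{((n-m,1^m),\varnothing)}\to S_m$ with $z\mapsto v_{\{2,\dots,m+1\}}$. Its image is $P_m$, and $S_m/P_m\cong S_{(\varnothing,(n-m+1,1^{m-1}))}$ for $m\geqslant1$.
\item If $c_0=c_n=0$ and $m\geqslant1$, then $\phi_m:=\gamma_{m-1}\circ\chi_{m-1}$ sends $z$ to $v_{\{2,\dots,m,n\}}$. Its image is $\gamma_{m-1}(P_{m-1})=P_m\cap Q_m$.
\end{enumerate}
\end{prop}

\begin{proof}
Every $E_{a,b}$ with $a<b$ in Theorem \ref{action} has $c_a\neq1$ and $c_b\neq0$. Hence no $E_{a,n}$ occurs there if $c_n=0$, and no $E_{1,b}$ occurs if $c_0=0$.

(1) The $y_r$ and $\psi_r$ act by derivations that kill $x_n$, so they commute with $\gamma_m$. So do the idempotents, because $\bi_{A\cup\{n\}}=\bi_A$ for $n\notin A$ by \eqref{res}. The kernel and image are clear.

(2) As no $E_{1,b}$ occurs, $P_m$ is a submodule. By \eqref{up} it is generated by $v=v_{\{2,\dots,m+1\}}=\psi_1\cdots\psi_mz_m$. Since $\kappa_2=\kappa_1-1$, the vector $v$ has the same weight as $z$. It is killed by every $E_{a,b}$ with $1<a<b$, and by $E_{r+1,r}$ for $r\neq m+1$. Thus $v$ satisfies the first two relations in \eqref{hookpres}. It satisfies the third because $\psi_1=E_{2,1}$ kills $P_m$. So $\chi_m$ exists and has image $P_m$, and it is injective as $\dim P_m=\binom{n-1}{m}$. Finally, the presentation of $S_{(\varnothing,(n-m+1,1^{m-1}))}$ is that of $S_m$ with the extra relation $v=0$.

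(3) This follows from (1) and (2).
\end{proof}

\section{Composition series of $S_{((n-m),(1^m))}$}\label{sec:series}

\subsection{Submodules}

Let $F\subseteq\{1,n\}$ be the set that contains $1$ if $c_0=0$, contains $n$ if $c_n=0$, and has no other elements. The \emph{type} of $v_A$ is $A\cap F$.

\begin{prop}\label{sub}
Every submodule $M$ of $S_m$ is spanned by standard basis vectors. If $M$ contains one such vector, then it contains all those of the same type.
\end{prop}

\begin{proof}
For critical $t$, the operator $y_{t+1}\psi_t=E_{t,t+1}E_{t+1,t}$ fixes $v_A$ if $t\in A$ and $t+1\notin A$, and kills $v_A$ otherwise. By Lemma \ref{walls}(2), the joint eigenspaces of these operators and the $e(\bi)$ are the lines $\mathbb{F}v_A$. This proves the first assertion.

The two terms of $\psi_r$ send $v_A$ to multiples of different basis vectors, since one raises an element of $A$ and the other lowers one. So $M$ is stable under each matrix unit in Theorem \ref{action}. These include every $E_{r+1,r}$, and also $E_{r,r+1}$ for $c_r\neq\pm1$. Moreover,
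\[
E_{r,r+1}=\begin{cases}
[E_{r,r-1},E_{r-1,r+1}]&\text{if $c_r=1$ and $r>1$,}\\
[E_{r,r+2},E_{r+2,r+1}]&\text{if $c_r=-1$ and $r<n-1$.}\end{cases}
\]
The only cases left out have $r=1\in F$ or $r+1=n\in F$. Therefore, whenever $r,r+1\notin F$, the submodule $M$ is stable under both $E_{r+1,r}$ and $E_{r,r+1}$, and so $v_A\in M$ implies $v_{s_rA}\in M$. These $s_r$ generate the symmetric group on the interval $[n]\setminus F$, which is transitive on the $m$-subsets of each type.
\end{proof}

In particular, a non-zero subquotient of $S_m$ is irreducible if the standard basis vectors that span it all have the same type. It remains to list the types in each case.

\subsection{Case I: $\kappa_2\not\equiv\kappa_1-1$ and $n\not\equiv\kappa_2-\kappa_1+1\pmod e$}

\begin{thm}[{\cite[Theorem 6.8]{S1}}]\label{I}
In Case I, $S_m$ is irreducible for $0\leqslant m\leqslant n$.
\end{thm}

\begin{proof}
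Here $F=\varnothing$, so there is only one type.
\end{proof}

\subsection{Case II: $\kappa_2\not\equiv\kappa_1-1$ and $n\equiv\kappa_2-\kappa_1+1\pmod e$}

\begin{thm}[{\cite[Theorem 6.10, Corollary 6.11]{S1}}]\label{II}
In Case II, $\im\gamma_m$ is irreducible for $0\leqslant m\leqslant n-1$. For $1\leqslant m\leqslant n-1$, the chain $0\subset\im\gamma_{m-1}\subset S_m$ is a composition series with top factor $\im\gamma_m$.
\end{thm}

\begin{proof}
Here $F=\{n\}$, and $\im\gamma_m=Q_{m+1}$ is non-zero and spanned by vectors of type $\{n\}$. Also $\im\gamma_{m-1}=Q_m=\ker\gamma_m$.
\end{proof}

\subsection{Case III: $\kappa_2\equiv\kappa_1-1$ and $n\not\equiv0\pmod e$}

\begin{thm}[{\cite[Proposition 6.13]{S1}}]\label{III}
In Case III, the chain $0\subset\im\chi_m\subset S_m$ is a composition series for $1\leqslant m\leqslant n-1$. Its factors are $S_{((n-m,1^m),\varnothing)}$ and $S_{(\varnothing,(n-m+1,1^{m-1}))}$, from the bottom up.
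\end{thm}

\begin{proof}
Here $F=\{1\}$. The non-zero modules $P_m$ and $S_m/P_m$ are spanned by vectors of types $\varnothing$ and $\{1\}$, respectively. They are identified in Proposition \ref{homs}(2).
\end{proof}

\subsection{Case IV: $\kappa_2\equiv\kappa_1-1$ and $n\equiv0\pmod e$}

\begin{thm}[{\cite[Proposition 6.15, Theorem 6.16]{S1}}]\label{IV}
In Case IV, $\im\phi_m$ is irreducible for $1\leqslant m\leqslant n-1$, and $\ker\gamma_m/\im\phi_m$ is irreducible for $2\leqslant m\leqslant n-1$. The following are composition series, with factors listed from the bottom up.
\begin{enumerate}
\item The chain $0\subset\im\phi_1\subset\im\chi_1\subset S_1$, with factors $S_{((n),\varnothing)}$, $\im\phi_2$ and $\ker\gamma_2/\im\phi_2$.
\item For $2\leqslant m\leqslant n-2$, the chain
\[
0\subset\im\phi_m\subset\im\chi_m\subset\ker\gamma_m+\im\chi_m\subset S_m,
\]
with factors $\im\phi_m$, $\im\phi_{m+1}$, $\ker\gamma_m/\im\phi_m$ and $\ker\gamma_{m+1}/\im\phi_{m+1}$.
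\item The chain $0\subset\im\phi_{n-1}\subset\im\gamma_{n-2}\subset S_{n-1}$, with factors $\im\phi_{n-1}$, $\im\gamma_{n-2}/\im\phi_{n-1}$ and $S_{(\varnothing,(1^n))}$.
\end{enumerate}
\end{thm}

\begin{proof}
Here $n\geqslant3$ and $F=\{1,n\}$. For $1\leqslant m\leqslant n-1$, the chain displayed in (2) is
\[
0\subseteq P_m\cap Q_m\subseteq P_m\subseteq P_m+Q_m\subseteq S_m.
\]
Its four factors are spanned by the basis vectors of types $\{n\}$, $\varnothing$, $\{1,n\}$ and $\{1\}$, in that order. So each is irreducible or zero, and their dimensions are
\[
\binom{n-2}{m-1},\qquad\binom{n-2}{m},\qquad\binom{n-2}{m-2},\qquad\binom{n-2}{m-1}.
\]
The first factor is $\im\phi_m$, and the third is isomorphic to $Q_m/(P_m\cap Q_m)=\ker\gamma_m/\im\phi_m$. For $m\leqslant n-2$, the map $\gamma_m$ has kernel $Q_m$, sends $P_m$ onto $\im\phi_{m+1}$, and sends $S_m$ onto $Q_{m+1}=\ker\gamma_{m+1}$. This identifies the second factor with $\im\phi_{m+1}$ and the fourth with $\ker\gamma_{m+1}/\im\phi_{m+1}$.

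A factor vanishes only for $m=1$ or $m=n-1$. If $m=1$, the third vanishes, and $\im\phi_1=\im\gamma_0\cong S_0$. If $m=n-1$, the second vanishes. Then $P_m+Q_m=Q_m=\im\gamma_{n-2}$, and $\gamma_{n-1}$ identifies the top factor with $S_n$.
\end{proof}

\begin{rmk}
Proposition \ref{sub} gives every submodule. In Case IV, a basis vector of type $\{1\}$, $\varnothing$, $\{1,n\}$ or $\{n\}$ generates $S_m$, $P_m$, $Q_m$ or $P_m\cap Q_m$, respectively. Indeed, whenever the type occurs, the standard generator of $S_m$, $\im\chi_m$, $\im\gamma_{m-1}$ or $\im\phi_m$ has that type. So the submodules are exactly $0$, $P_m\cap Q_m$, $P_m$, $Q_m$, $P_m+Q_m$ and $S_m$. In the same way, $S_m$ is uniserial in Cases II and III.
\end{rmk}

\begin{ex}
Take $e=3$, $\kappa=(0,2)$ and $n=6$, so that $c_r\equiv r$. On every $S_m$ we have $y_4=-y_3=E_{3,4}$, the other $y_r$ are zero, and
\[
\psi_1=E_{2,1},\quad\psi_2=E_{3,2}-E_{2,4},\quad\psi_3=E_{4,3},\quad\psi_4=E_{5,4}-E_{3,5},\quad\psi_5=E_{6,5}.
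\]
The entries $2,3,4,5$ can be permuted freely, whereas $1$ cannot enter the leg and $6$ cannot leave it. For $m=3$ the composition factors have dimensions $6,4,4,6$, as in \cite[Example 6.17]{S1}.
\end{ex}

\begin{thebibliography}{99}
\small

\bibitem{BK} J.~Brundan and A.~Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, \emph{Invent. Math.} 178 (2009), 451--484.

\bibitem{BKW} J.~Brundan, A.~Kleshchev and W.~Wang, Graded Specht modules, \emph{J. Reine Angew. Math.} 655 (2011), 61--87.

\bibitem{CMT} J.~Chuang, H.~Miyachi and K.~M.~Tan, A $v$-analogue of Peel's theorem, \emph{J. Algebra} 280 (2004), 219--231.

\bibitem{CIK} C.~W.~Curtis, N.~Iwahori and R.~Kilmoyer, Hecke algebras and characters of parabolic type of finite groups with $(B,N)$-pairs, \emph{Publ. Math. IH\'ES} 40 (1971), 81--116.

\bibitem{FH} M.~Forsberg Conde and B.~Hudak, Homomorphisms to hook Specht modules over quiver Hecke algebras of type C, arXiv:2606.16499.

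\bibitem{H} B.~Hudak, Homomorphisms into Specht modules labelled by hooks in quantum characteristic two, arXiv:2402.08942.

\bibitem{KL} M.~Khovanov and A.~D.~Lauda, A diagrammatic approach to categorification of quantum groups I, \emph{Represent. Theory} 13 (2009), 309--347.

\bibitem{KMR} A.~Kleshchev, A.~Mathas and A.~Ram, Universal graded Specht modules for cyclotomic Hecke algebras, \emph{Proc. London Math. Soc.} 105 (2012), 1245--1289.

\bibitem{L} J.~W.~Loubert, Homomorphisms from an arbitrary Specht module to one corresponding to a hook, arXiv:1411.0750.

\bibitem{M} I.~Marin, L'alg\`ebre de Lie des transpositions, \emph{J. Algebra} 310 (2007), 742--774.

\bibitem{P} M.~H.~Peel, Hook representations of the symmetric groups, \emph{Glasgow Math. J.} 12 (1971), 136--149.

\bibitem{R} R.~Rouquier, $2$-Kac--Moody algebras, arXiv:0812.5023.

\bibitem{Sp} L.~Speyer, Decomposable Specht modules for the Iwahori--Hecke algebra $\mathscr{H}_{\mathbb{F},-1}(\mathfrak{S}_n)$, arXiv:1308.4296.

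\bibitem{S1} L.~Sutton, Specht modules labelled by hook bipartitions I, arXiv:1707.01851.

\bibitem{S2} L.~Sutton, Specht modules labelled by hook bipartitions II, arXiv:1709.09251.

\end{thebibliography}

\end{document}
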